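# A short proof that every convex non-shear hydrostatic Euler flow breaks down

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cañulef-Aguilar proved that a non-shear solution of the periodic hydrostatic Euler equations must, in finite time, become singular or lose the local Rayleigh condition, provided one of two functionals is initially nonnegative. He also proved four quantitative estimates. We give a short proof of the whole theorem, with the same constants, based on one identity for the velocity difference between two points of the same vorticity contour. The proof shows that the sign hypothesis is unnecessary, and it bounds the lifespan explicitly.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\Omega=\mathbb T\times[0,1]$. Write $\langle f\rangle=\int_\Omega f\,dx\,dy$ and $\|f\|^2=\langle f^2\rangle$. The hydrostatic Euler equations in vorticity form are
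$$
D\omega=0,\qquad D=\partial_t+u\partial_x+v\partial_y,
$$
where the velocity is determined by
$$
u_y=\omega,\qquad \int_0^1u\,dy=0,\qquad u_x+v_y=0,\qquad v|_{y=0,1}=0 .
$$
A *Rayleigh solution* on a time interval $I$ is a solution $\omega\in C^1(\Omega\times I)$ that satisfies the local Rayleigh condition $\omega_y>0$ on $\Omega\times I$. It is a *shear flow* if $\omega_x\equiv0$.

The only result we import is the local existence theorem of Masmoudi and Wong [MW], which is also the framework of [C].

> **Local existence.** For each $R>0$ there is $\tau>0$ such that every $\omega_0$ with $\partial_y\omega_0>0$ and $\|\omega_0\|_{H^4}+\|1/\partial_y\omega_0\|_\infty\le R$ is the initial value of a unique Rayleigh solution in $C([0,\tau];H^4)\cap C^1([0,\tau];H^3)$.

For such a solution define
$$
E_1=\Big\langle\frac{\omega\omega_x}{\omega_y}\Big\rangle,\qquad
E_2=\Big\langle u^2\frac{\omega\omega_x}{\omega_y}\Big\rangle,
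$$
$$
S=\Big\langle\log\frac{\partial_y\omega_0}{\omega_y}\Big\rangle,\qquad
G=\int_0^t\big\langle\omega_x^2(1+\omega_y^{-2})\big\rangle\,dt' .
$$
The energy $K=\|u\|^2>0$ is conserved (see §4). Put
$$
M=\|\omega_0\|_\infty,\qquad N=\tfrac32M,\qquad b_1=E_1(0),\qquad b_2=E_2(0)/K .
$$
In this notation the constants of [C] are
$$
C_1=C_2|b_1|+b_2,\qquad C_2=\frac{N^4}{K^2},\qquad C_3=2M^2+\frac2{\pi^2},\qquad C_4=\frac{8N^2}{\pi^2}+2N^2C_3 .
$$

### Results

**Theorem 1.** *Let $\omega_0\in H^4$ satisfy $\partial_y\omega_0>0$ on $\Omega$ and $\partial_x\omega_0\not\equiv0$. Let $[0,T^*)$ be the maximal interval of existence of its $H^4$ Rayleigh solution.*

*(i) We have $T^*<\infty$, and*
$$
\limsup_{t\uparrow T^*}\|\omega(t)\|_{H^4}=\infty\qquad\text{or}\qquad\limsup_{t\uparrow T^*}\|1/\omega_y(t)\|_\infty=\infty .
$$

*(ii) Let $0\le t<T^*$. If $E_1(0)>0$, then $b_1t<1$ and*
$$
\log\frac1{1-b_1t}\le S(t),\qquad
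\frac{b_1}{1-b_1t}\le E_1(t)\le E_1(0)+C_3G(t). \tag{1}
$$
*If $E_2(0)>0$, then $b_2t<1$ and*
$$
\log\frac1{1-b_2t}\le C_1t+C_2S(t),\qquad
\frac{Kb_2}{1-b_2t}\le E_2(t)\le E_2(0)+C_4G(t). \tag{2}
$$

With the extra hypothesis "$E_1(0)\ge0$ or $E_2(0)\ge0$", this is the main theorem of Cañulef-Aguilar [C, Theorem 1].

Part (i) follows from a lifespan bound that needs only $C^1$ regularity. For $a\in\mathbb R$, let
$$
h(x,a,t)=\big|\{y\in[0,1]:\omega(x,y,t)<a\}\big| .
$$
This is the height of the contour $\{\omega=a\}$ above $x$. It equals $0$ or $1$ where that contour has left the channel. Set
$$
\mu=\frac14\int_{\mathbb T^2}\int_{\mathbb R}\big(h(x',a,t)-h(x,a,t)\big)^2\,da\,dx\,dx' .
$$
Since $h(x,\cdot,t)$ determines the increasing function $\omega(x,\cdot,t)$, we have $\mu>0$ unless $\omega(t)$ is independent of $x$.

**Theorem 2.** *For every Rayleigh solution on an interval $I$, the quantity $\mu$ is constant in time. If the solution is not a shear flow, then*
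$$
|I|\le\frac{\pi}{\sqrt3\,\mu}.
$$

### Previous work and what is new

Brenier [B] introduced contour variables for flows whose vorticity is constant on each wall. He showed that a global solution in that class must satisfy an equality between two conserved quantities, so such solutions are generally not global. Theorem 2 can be viewed as a quantitative form of his obstruction, without the hypothesis on the walls.

For general wall data, the best result I know is [C, Theorem 1], and I know no proof of it other than the original. That proof deduces breakdown from Riccati inequalities for $E_1$ and $E_2$. These give nothing when the initial value is zero. It therefore also needs:

- two rigidity lemmas, each with a case analysis on the zeros of $\omega$ [C, Lemmas 4 and 5];
- a classification of steady states [C, Corollary 2];
- two arguments that restart the flow at a later time [C, Propositions 5 and 6].

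The proof below uses none of these. Breakdown follows by integrating one identity, (5), against a constant and a linear function, and $E_1,E_2$ play no role in it. The derivative of the same identity at $s=0$ is the Riccati equation behind part (ii). This route, the removal of the sign hypothesis, and the lifespan bound are the new contributions.

The formulas (9) and (10) for $S'$, $E_1'$ and $E_2'$, and the way they yield (ii), are due to [C]. We rederive them more briefly. Conservation of the mean square displacement of vorticity contours is classical for the two-dimensional Euler equations; see Dritschel [D]. The quantity $V$ in §3 is an interaction functional in the spirit of those of Glimm and Morawetz.

## 2. The two-point identity

Let $\omega$ be a Rayleigh solution. Integration by parts gives
$$
\langle uf_x+vf_y\rangle=0\qquad\text{for every Lipschitz } f \text{ on }\Omega. \tag{3}
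$$
Also $\partial_y(Du)=D\omega+\omega(u_x+v_y)=0$. Hence $Du=u_t+(u^2)_x+(uv)_y$ equals its vertical mean, which gives the momentum equation
$$
Du=-P_x,\qquad P(x,t)=-\int_0^1u^2\,dy. \tag{4}
$$

From the point $(x,y)$, move a horizontal distance $s$ along its contour and compare velocities. That is, define
$$
Y=h\big(x+s,\omega(x,y,t),t\big),\qquad f^*=f(x+s,Y,t),\qquad w=u^*-u .
$$
These are functions of $(s,x,y,t)$. At $s=0$ and $s=1$ we have $Y=y$, and so $w=0$.

On a compact time interval, $\omega_y\ge c>0$. A change of $(x,a,t)$ that changes $\omega-a$ by at most $\varepsilon$, uniformly in $y$, therefore changes $h$ by at most $\varepsilon/c$. Thus $h$, $Y$ and $w$ are locally Lipschitz. On the open set $\{0<Y<1\}$ we have $\omega^*=\omega$, and $Y$ is $C^1$ there by the implicit function theorem.

**Lemma.** *Almost everywhere, and everywhere on $\{0<Y<1\}$,*
$$
Dw+ww_s=P_x(x,t)-P_x(x+s,t). \tag{5}
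$$

*Proof.* We show that the second point $(x+s,Y)$ also moves with the fluid. Let $\widetilde D=D+w\partial_s$. Then $\widetilde D(x+s)=u+w=u^*$. At interior points where $Y$ is differentiable, the chain rule gives, for $f\in C^1$,
$$
\widetilde D(f^*)=(Df)^*+(f_y)^*\,(\widetilde DY-v^*).
$$
Where $0<Y<1$, take $f=\omega$. Since $\omega^*=\omega$, $D\omega=0$ and $\omega_y>0$, we get $\widetilde DY=v^*$. Where $Y\in\{0,1\}$, the function $Y$ is at an extremum, so $\widetilde DY=0=v^*$. Now take $f=u$ and use (4). ∎

The right side of (5) has mean zero in $x$. Multiply (5) by a function $\chi(s)\in C^1[0,1]$ and integrate over $[0,1]\times\Omega$. Using (3) and $w|_{s=0,1}=0$, we obtain
$$
\frac d{dt}\int_0^1\chi\,\langle w\rangle\,ds=\frac12\int_0^1\chi'\,\langle w^2\rangle\,ds. \tag{6}
$$
This holds for every $t$, because the integral on the left is locally Lipschitz in $t$ and the right side is continuous.

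## 3. Breakdown

**Proof of Theorem 2.** By (6) with $\chi=1$, the mean $m=\int_0^1\langle w\rangle\,ds$ is constant in time. We claim that $m=-\mu$.

Fix $t$ and put $U(x,a)=u(x,h(x,a))$. Both $h$ and $U$ are continuous and piecewise $C^1$ in $a$, and $U_a=ah_a$ because $u_y=\omega$. Write $[f]=f(x',a)-f(x,a)$, and note that $[h]=0$ for large $|a|$. Substitute $x'=x+s$ and $y=h(x,a)$, symmetrize in $x$ and $x'$, and integrate by parts twice in $a$:
$$
m=\int[U]\,h_a(x,a)
=-\frac12\int[U]\,[h]_a
=\frac12\int a\,[h]_a\,[h]
=-\frac14\int[h]^2=-\mu .
$$
All four integrals are over $(x,x',a)\in\mathbb T^2\times\mathbb R$. This proves the claim, so $\mu$ is constant.

Now suppose $\mu>0$. Take $\chi=\sqrt3\,(2s-1)$ and set $V=\int_0^1\chi\langle w\rangle\,ds$. The functions $1$ and $\chi$ are orthonormal in $L^2([0,1]\times\Omega)$. By (6) and Bessel's inequality,
$$
V'=\sqrt3\int_0^1\langle w^2\rangle\,ds\ \ge\ \sqrt3\,(\mu^2+V^2).
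$$
So $\arctan(V/\mu)$ increases at rate at least $\sqrt3\,\mu$. It stays in an interval of length $\pi$, and hence $|I|\le\pi/(\sqrt3\,\mu)$. ∎

**Proof of Theorem 1(i).** Theorem 2 gives $T^*\le\pi/(\sqrt3\,\mu)<\infty$. If both norms stayed bounded, local existence from a time close to $T^*$ would continue the solution past $T^*$. ∎

## 4. The estimates

**Proof of Theorem 1(ii).** Transport gives $|\omega|\le M$. Since $u$ vanishes somewhere on each vertical segment, $|u|\le M\le N$. Since $\int_0^1u\,dy=0$, we have $\langle uP_x\rangle=0$, and so $K'=0$ by (3) and (4).

Put
$$
q=\frac{\omega\omega_x}{\omega_y}-u_x .
$$
Both $\omega$ and $u$ lie in $C_tH^4\cap C^1_tH^3$. By Sobolev embedding, $q$ and $\omega_y$ are $C^1$ in $(x,y,t)$, and $P_{xx}$ is continuous. Periodicity and $\langle uP_x\rangle=0$ give
$$
E_1=\langle q\rangle,\qquad E_2=\langle u^2q\rangle=\langle u\,(uq-P_x)\rangle. \tag{7}
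$$

*Time derivatives.* For $0<y<1$ and small $s$, we have $Y_s=-(\omega_x/\omega_y)^*$. Hence $w_s=-q^*$, which is $C^1$. We may therefore differentiate (5) in $s$ at $s=0$, where $w=0$ and $w_s=-q$. The result is
$$
Dq=q^2+P_{xx}. \tag{8}
$$
Differentiating $D\omega=0$ in $y$ gives $D\log\omega_y=-q$. Thus (3), (4) and (8) yield
$$
S'=E_1,\qquad E_1'=\|q\|^2, \tag{9}
$$
$$
E_2'=\langle u^2q^2-2uqP_x+u^2P_{xx}\rangle=\|uq-P_x\|^2. \tag{10}
$$
The last step uses $\langle u^2P_{xx}\rangle=-\int_{\mathbb T}PP_{xx}\,dx=\|P_x\|^2$.

*Lower bounds for $E_1$ and $E_2$.* By (7), (9), (10) and Cauchy–Schwarz, both $f=E_1$ and $f=E_2/K$ satisfy $f'\ge f^2$. If $f(0)=b>0$, then $0<1/f(t)\le1/b-t$. So $bt<1$ and $f(t)\ge b/(1-bt)$, as claimed in (1) and (2).

*Logarithmic bounds.* If $b_1>0$, integrate $S'=E_1\ge b_1/(1-b_1t)$, using $S(0)=0$. If $b_2>0$, then
$$
\frac{d^2}{dt^2}\log\frac1{1-b_2t}=\Big(\frac{b_2}{1-b_2t}\Big)^2\le\frac{\langle u^2q\rangle^2}{K^2}\le C_2\|q\|^2=C_2S''.
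$$
Integrating twice gives
$$
\log\frac1{1-b_2t}\le b_2t+C_2(S-b_1t)\le C_1t+C_2S .
$$

*Upper bounds.* Since $u_x$ has zero vertical mean, Poincaré's inequality gives $\|u_x\|\le\|\omega_x\|/\pi$. By (4), $\|P_x\|\le2N\|u_x\|$. Therefore
$$
E_1'=\|q\|^2\le2M^2\Big\|\frac{\omega_x}{\omega_y}\Big\|^2+\frac2{\pi^2}\|\omega_x\|^2\le C_3G',
$$
$$
E_2'\le2N^2\|q\|^2+\frac{8N^2}{\pi^2}\|\omega_x\|^2\le C_4G' .
$$
Integration in time completes the proof. ∎

## 5. Two remarks

**The sign hypothesis was a real restriction.** Take $\omega_0=L+2y+\sin(2\pi x+y)$. For every $y$, the $x$-mean of $\partial_x\omega_0/\partial_y\omega_0$ is $-c$, where $c=2\pi(2/\sqrt3-1)>0$. As $L\to\infty$, we have $u_0=L(y-\frac12)+O(1)$, and so
$$
E_1(0)=-cL+O(1),\qquad E_2(0)=-\frac{c}{12}L^3+O(L^2).
$$
For large $L$ both are negative. Theorem 1 applies to these data, while [C, Theorem 1] does not.

**Global solutions.** Theorem 2 of [C] lists necessary conditions for a Rayleigh solution to exist for all $t\ge0$. Shear flows are stationary, so our Theorem 2 gives a complete answer: the global Rayleigh solutions are exactly the shear flows with $\omega_y>0$. As in [C], we do not determine which of the two alternatives in Theorem 1(i) occurs.

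## References

[B] Y. Brenier, *Homogeneous hydrostatic flows with convex velocity profiles*, Nonlinearity 12 (1999), 495–512.

[C] V. Cañulef-Aguilar, *On the collapse of the local Rayleigh condition for the hydrostatic Euler equations and the finite time blow-up for the semi-Lagrangian equations*, arXiv:2112.14219. Numbering refers to the version dated October 29, 2022.

[D] D. G. Dritschel, *Nonlinear stability bounds for inviscid, two-dimensional, parallel or circular flows with monotonic vorticity, and the analogous three-dimensional quasi-geostrophic flows*, J. Fluid Mech. 191 (1988), 575–581.

[MW] N. Masmoudi and T. K. Wong, *On the $H^s$ theory of hydrostatic Euler equations*, Arch. Ration. Mech. Anal. 204 (2012), 231–271.
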